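# Non-archimedean cup-length and the zeros of closed 1-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use flat bundles over non-archimedean fields to attach a cup-length $\ell(\xi)$ to a class $\xi\in H^1(X;\mathbf R)$. For every closed 1-form in this class we prove a sharp inequality between $\ell(\xi)$, the zeros of the form, and the dimension of its homoclinic cycles. When there are no such cycles, the form has at least $\ell(\xi)$ zeros. We construct manifolds on which this bound is attained and arbitrarily large, although Farber's categories $\operatorname{cat}(X,\pm\xi)$ are at most 2.

## §1. Introduction

Let $\omega$ be a closed 1-form on a closed connected manifold $X$, with cohomology class $\xi\ne0$ and zero set $S$. The main theorem of Farber's paper [F1] asserts that $\operatorname{cat}(S)\ge \operatorname{cl}_{\mathbf k}(\xi)-1$, where $\operatorname{cl}_{\mathbf k}(\xi)$ is a cup-length formed with $\xi$-generic flat bundles.

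As stated, that theorem is false: every nonzero class contains a form with at most one zero [F3], [FS1]. Farber corrected it in [F3]. He introduced a category $\operatorname{cat}(X,\xi)$ and proved that it bounds the number of zeros if some gradient-like field for $\omega$ has no homoclinic cycles. Latschev [L] generalized this theorem, and Schütz [Sc] studied the least number $F(X,\xi)$ of zeros of such forms. The best cup-length estimates for $F(X,\xi)$ known to us are those of Farber and Schütz [FS2], and they are lower bounds for $\operatorname{cat}(X,\xi)$. See [FS4] for a survey.

We strengthen the corrected theorem in two directions.

First, we obtain a lower bound $\ell(\xi)\ge\operatorname{cl}_{\mathbf k}(\xi)-1$ which cannot be derived from the category. For each $m$ we construct a closed manifold $M$ with
$$F(M,\xi)=\ell(\xi)=m+1,\qquad \operatorname{cat}(M,\pm\xi)\le2 .$$

Second, our inequality needs no assumption on the flow. The earlier theorem produces one homoclinic cycle when there are too few zeros. We show that the dimensions of the families of homoclinic cycles must make up the whole deficit, and that every distribution of the deficit among the zeros occurs.

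The number $\ell(\xi)$ takes account of line bundles whose monodromy is not a Dirichlet unit. The idea of using these is Farber's [F2]. His estimate was withdrawn in [F3]. It was recovered in [F4], and extended in [FS3], as a bound for larger categories, which apply to flows whose zeros are isolated in the chain recurrent set. Here the absence of homoclinic cycles is enough.

Our main tool is a filtration of a flat bundle by subsheaves of small vectors. We combine it with the evaluation of cohomology classes at widely separated times along an orbit, a device familiar from the work of Floer [Fl] and Hofer [H]. The examples use Takens' method of colliding critical points [T] and Schwarz's fibrewise joins [Sv].

## §2. The cup-length $\ell(\xi)$

**2.1. Notation.** Throughout, $X$ is a closed connected smooth manifold and $0\neq\xi\in H^1(X;\mathbf R)$. A *valued field* is a field $K$ with a non-archimedean absolute value. Flat bundles have finite rank and are regarded as locally constant sheaves. For a vector or matrix over $K$, we write $\|\cdot\|$ for the largest absolute value of an entry.

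**2.2. Definition.** *A flat $K$-bundle with monodromy $\rho$ has slope $s\in\mathbf R$ if, for some constant $C$,*
$$\|\rho(g)\|\le C\exp(s\langle\xi,g\rangle)\qquad\text{for all } g\in\pi_1(X).\tag{2-1}$$

A nonzero bundle has at most one slope. Slopes add under tensor products. A bundle defined over a trivially valued subfield has slope $0$. For integral $\xi$, the line bundle $a^\xi$ with monodromy $g\mapsto a^{\langle\xi,g\rangle}$ has slope $\log|a|$. If $E$ has nonzero slope, then $H^0(X;E)=0$.

**2.3. Definition.** *The number $\ell(\xi)$ is the largest $m$ for which there exist a valued field $K$, flat $K$-bundles $E_i$ of slopes $s_i$, and classes $v_i\in H^{d_i}(X;E_i)$ with $d_i>0$, such that*
$$v_1\cup\dots\cup v_m\ne0,\qquad s_1+\dots+s_m\ne0 .\tag{2-2}$$
*If there is no such product, then $\ell(\xi)=0$.*

We compare this with the invariant of [F1]. Let $\mathbf k$ be algebraically closed, and let $\mathcal V_\xi$ be the variety of flat $\mathbf k$-line bundles with trivial monodromy on $\ker\xi$. A flat bundle $E$ is *$\xi$-generic* if $\dim H^q(X;E)\le\dim H^q(X;E\otimes L)$ for all $q$ and all $L\in\mathcal V_\xi$. The number $\operatorname{cl}_{\mathbf k}(\xi)$ is the greatest length of a nonzero cup-product in which the first two factors have $\xi$-generic coefficients and the others have positive degree.

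A *Dirichlet unit* is a complex number $a$ such that $a$ and $a^{-1}$ are algebraic integers.

**2.4. Proposition.** *(a) For every $\mathbf k$ one has $\ell(\xi)\ge\operatorname{cl}_{\mathbf k}(\xi)-1$.*

*(b) Let $\xi$ be integral, and let classes $v_i\in H^{d_i}(X;a_i^\xi)$, where $a_i\in\mathbf C^*$, $d_i>0$ and $1\le i\le m$, have nonzero product. If $a_1\cdots a_m$ is not a Dirichlet unit, then $\ell(\xi)\ge m$. If some $a_i$ is not a Dirichlet unit, then $\ell(\xi)\ge m-1$.*

*Proof.* (a) Put $H=H_1(X)/\ker\xi$. Since $\xi$ is injective on $H$, the formula
$$\Big|\sum a_hh\Big|=\max_{a_h\ne0}\exp\langle\xi,h\rangle$$
defines an absolute value on the fraction field $K$ of $\mathbf k[H]$. It is trivial on $\mathbf k$. Let $\mathcal O\subset K$ be the localization of $\mathbf k[H]$ at the augmentation ideal. Let $\tau$ be the rank one local system of $\mathcal O$-modules with monodromy $\pi_1(X)\to H$.

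Suppose that $E$ is $\xi$-generic. The ring $\mathcal O$ is local, so the cellular cochain complex of $E\otimes\tau^{\pm1}$ is homotopy equivalent to a free complex $C$ whose differential vanishes modulo the maximal ideal. Thus $\operatorname{rank}C^q=\dim H^q(X;E)$. On the other hand, $\dim_KH^q(C\otimes K)=\dim H^q(X;E\otimes L)$ for $L$ in a nonempty Zariski open subset of $\mathcal V_\xi$. By genericity this is at least $\operatorname{rank}C^q$. Hence the differential of $C$ is zero, and the reduction $H^*(X;E\otimes\tau^{\pm1})\to H^*(X;E)$ is onto.

Let $v_1\cup\dots\cup v_m\neq0$ realize $m=\operatorname{cl}_{\mathbf k}(\xi)\ge2$. Lift the first two factors to $\tilde v_1\in H^*(X;E_1\otimes\tau)$ and $\tilde v_2\in H^*(X;E_2\otimes\tau^{-1})$. The product $\tilde v_1\cup\tilde v_2\cup v_3\cup\dots\cup v_m$ lies in the free module $H^*(X;\bigotimes E_i)\otimes_{\mathbf k}\mathcal O$ and has nonzero reduction. It therefore remains nonzero over $K$.

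Omit $\tilde v_2$. What remains is a nonzero product of $m-1$ classes with slopes $1,0,\dots,0$. The first has positive degree because its slope is nonzero.

(b) If $a$ is not a Dirichlet unit, then $\mathbf Q(a)$ has a non-archimedean absolute value with $|a|\ne1$, and it extends to $\mathbf C$. Taking $a=a_1\cdots a_m$ proves the first claim. For the second, take $a=a_i$ and omit $v_i$ if the total slope is zero. ∎

**2.5. The category.** Let $\omega$ represent $\xi$. Call $G\subset X$ *$(N,C)$-movable for $\omega$* if its inclusion admits a homotopy such that $\int\omega\le-N$ along every track, and $\int\omega\le C$ along every initial part of a track.

Let $\operatorname{cat}_s(X,\xi)$ be the least $k$ with the following property. For some $C$ and every $N>0$, there is an open cover $X=G_0\cup\dots\cup G_k$ in which $G_1,\dots,G_k$ are null-homotopic in $X$, and $G_0$ is $(N,C)$-movable both for $\omega$ and for $-\omega$. This does not depend on the choice of $\omega$.

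Farber's $\operatorname{cat}(X,\xi)$ is obtained by dropping the conditions involving $C$ and $-\omega$. Thus
$$\operatorname{cat}(X,\pm\xi)\le\operatorname{cat}_s(X,\xi).$$
We use the larger number in order to cover controlled and two-sided variants as well (cf. [FS2], [FS4]). Put
$$\mu(\xi)=\max\{\ell(\xi),\ \operatorname{cat}_s(X,\xi)\}.\tag{2-3}$$

## §3. The main result

**3.1. Connecting orbits.** Let $\omega$ be a smooth closed 1-form in the class $\xi$, with zero set $S$. A smooth vector field $V$ is *gradient-like* if $V=0$ on $S$ and $\omega(V)>0$ elsewhere. A *connecting orbit* is a nonconstant orbit $\gamma:\mathbf R\to X$ with $\int_\gamma\omega<\infty$. Its backward and forward limit sets are connected subsets of $S$ (see 5.1). If $S$ is finite, the connecting orbits are exactly the nonconstant orbits which converge in both directions.

Consider the directed graph whose vertices are the components of $S$ and whose edges are the connecting orbits. A *homoclinic cycle* is a directed cycle in this graph, possibly of length one.

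A partition $S=S_1\sqcup\dots\sqcup S_r$ into nonempty closed sets is *ordered* if no connecting orbit runs from $S_i$ to $S_j$ with $j<i$. Ordered partitions always exist, since $S$ may be left in one piece. Let $R_i$ be the union of $S_i$ and all connecting orbits from $S_i$ to $S_i$. Put
$$c(R_i)=\min\{1+\dim R_i,\ \operatorname{cat}_X(\overline{R_i})\}.$$
Here $\dim$ is the covering dimension, and $\operatorname{cat}_X(A)$ is the least number of open sets, null-homotopic in $X$, which cover $A$.

**3.2. Main Theorem.** *For every closed 1-form in the class $\xi\neq0$, every gradient-like field, and every ordered partition of the zero set,*
$$\sum_{i=1}^r c(R_i)\ \ge\ \mu(\xi)\ \ge\ \ell(\xi)\ \ge\ \operatorname{cl}_{\mathbf k}(\xi)-1.\tag{3-1}$$

The proof occupies §5.

**3.3. Corollary.** *(a) If $V$ has no homoclinic cycles, then $\operatorname{cat}(S)\ge\mu(\xi)$. In particular, $\omega$ has at least $\ell(\xi)$ zeros.*

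*(b) If $\omega$ has $z<\mu(\xi)$ zeros, then the union $\mathcal H$ of the homoclinic cycles satisfies*
$$\dim\mathcal H\ge\frac{\mu(\xi)}z-1.$$

*(c) If, moreover, $\mathcal H$ consists of countably many orbits, then there are $\mu(\xi)-z$ homoclinic cycles of which no two share a zero. In particular, $z\ge\mu(\xi)/2$.*

*Proof.* (a) We may assume that $\operatorname{cat}(S)$ is finite, so that $S$ has finitely many components. Suitably numbered, they form an ordered partition with $R_i=S_i$. A closed set which is null-homotopic in $X$ has a neighbourhood with the same property. Hence $\operatorname{cat}(S)=\sum\operatorname{cat}(S_i)\ge\sum\operatorname{cat}_X(S_i)$.

(b), (c) Use the strongly connected components of the graph as an ordered partition. Each $R_i$ is a point or is contained in $\mathcal H$, and $r\le z$. This gives (b). In case (c), $\dim R_i\le1$ by the countable sum theorem. So at least $\mu(\xi)-z$ of the disjoint sets $R_i$ contain a cycle. ∎

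The next theorem, proved in §6, shows that the balance between zeros and homoclinic orbits in (3-1) is exact.

**3.4. Theorem.** *Let $X=(\mathbf{CP}^2\#(S^1\times S^3))\times\mathbf{RP}^{m-1}$, and let $\xi$ be the generator coming from $S^1\times S^3$. Then $\ell(\xi)=\mu(\xi)=m$. For every decomposition $m=c_1+\dots+c_r$ into positive integers, the class $\xi$ contains a form with exactly $r$ zeros and a gradient-like field, such that the individual zeros form an ordered partition with $\dim R_i=c_i-1$.*

Following [Sc], let $F(X,\xi)$ be the least number of zeros of a form in the class $\xi$ having a gradient-like field, in the sense of 3.1, without homoclinic cycles. In §7 we prove:

**3.5. Theorem.** *For every $m\ge1$ there is a closed manifold $M$ of dimension $7m+1$ with $\pi_1(M)=\mathbf Z$, such that a generator $\xi\in H^1(M;\mathbf Z)$ satisfies*
$$F(M,\xi)=\ell(\xi)=m+1,\qquad\operatorname{cat}_s(M,\xi)\le2.\tag{3-2}$$
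*Moreover, for every $\mathbf k$, all $\xi$-generic flat bundles over $M$ are acyclic.*

Thus $F$ is not bounded above by any function of $\operatorname{cat}(M,\xi)$, $\operatorname{cat}(M,-\xi)$ and the numbers $\operatorname{cl}_{\mathbf k}(\xi)$.

**3.6. Application: holomorphic forms.** *If $\alpha$ is a closed holomorphic 1-form on a compact complex manifold and $\xi=[\operatorname{Re}\alpha]\ne0$, then its zero set satisfies $\operatorname{cat}(S)\ge\mu(\xi)$.* For these forms the inequality of [F1] therefore holds as originally stated.

To see this we use the classical device of rotating the phase. A Hermitian metric gives, for each $|\theta|<\pi/2$, a gradient-like field $V$ with $\alpha(V)=e^{i\theta}|\alpha|^2$. The set $S$ is analytic, and near it $\alpha$ has a primitive vanishing on $S$. So the integral of $\alpha$ along a connecting orbit is a nonzero period on $H_1(X,S)$ with argument $\theta$. There are countably many periods. Hence for some $\theta$ there are no connecting orbits, and 3.3(a) applies.

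## §4. Examples

**4.1.** For $X=\mathbf{RP}^n\#(S^1\times S^{n-1})$ with $n\ge3$, one has $\operatorname{cl}_{\mathbf k}(\xi)=n$ in characteristic 2 [F1]. By [F3], the class $\xi$ contains a form with a single zero. Corollary 3.3(b) shows that the homoclinic orbits of any gradient-like field of any such form fill a set of dimension at least $n-2$.

**4.2.** No Dirichlet unit can be admitted in 2.4(b). A unit $a$ is an eigenvalue of some $A\in GL_d(\mathbf Z)$. The mapping torus $X_A$ of $A:T^d\to T^d$ has $H^1(X_A;a^\xi)\ne0$, where $\xi$ is the class of the fibration with a suitable sign. On $X_A\times T^k$ this gives nonzero products of length $k+1$ with total coefficients $a^\xi$. Yet $\xi$ contains a form without zeros.

The same example shows that archimedean absolute values cannot be allowed in 2.3.

## §5. Proof of Theorem 3.2

**5.1. Orbits of bounded energy.** Let $\varphi_t$ be the flow of $V$. Put
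$$e(x;a,b)=\int_a^b\omega(V)(\varphi_tx)\,dt,\qquad B_L=\{x:\ e(x;-\infty,\infty)\le L\}.$$
The set $B_L$ is compact and invariant. If $x\in B_L$ and $\varphi_{t_k}x\to y$ with $|t_k|\to\infty$, then $e(y;0,1)=0$, so $y\in S$.

The backward and forward limit sets of $x$ are connected, so they lie in pieces $S_{\alpha(x)}$ and $S_{\beta(x)}$ of the partition. We have $\alpha(x)\le\beta(x)$, and $x\in R_i$ exactly when $\alpha(x)=\beta(x)=i$.

The following is a version of the usual breaking argument (cf. [F3, §4]).

**5.2. Lemma.** *Let $x,y\in B_L$. Suppose that $x_k\to x$, $\varphi_{t_k}x_k\to y$, $t_k\to\infty$ and $e(x_k;0,t_k)\le L$. Then $\beta(x)\le\alpha(y)$.*

*Proof.* Remove from both ends of $[0,t_k]$ intervals whose lengths tend to infinity sufficiently slowly, and pass to a subsequence. The new endpoints converge to a forward limit point of $x$ and a backward limit point of $y$. So we may assume $x\in S_a$ and $y\in S_b$.

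Suppose that $b<a$. Choose disjoint closed neighbourhoods $P$ of $\bigcup_{j\ge a}S_j$ and $Q$ of $\bigcup_{j<a}S_j$. On the compact set $A=X-(\operatorname{int}P\cup\operatorname{int}Q)$ we have $e(\,\cdot\,;0,1)\ge\varepsilon>0$. Hence the set of $t\in[0,t_k]$ with $\varphi_tx_k\in A$ is covered by at most $L/\varepsilon+1$ intervals of length 2.

After passing to a subsequence, this set splits into a fixed number of clusters of bounded diameter whose mutual distances tend to infinity. Their distances from $0$ and $t_k$ also tend to infinity, since $x$ and $y$ are fixed points outside $A$.

In each gap the orbit stays in $P$ or stays in $Q$. It begins in $P$ and ends in $Q$, so some cluster is preceded by a gap in $P$ and followed by a gap in $Q$. Take a point of $A$ from this cluster for each $k$, and let $z$ be a limit of these points. Then $z\in B_L\cap A$, with $\varphi_tz\in P$ for $t\ll0$ and $\varphi_tz\in Q$ for $t\gg0$. This connecting orbit violates the ordering. ∎

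**5.3. Lemma.** *The sets $R_i\cap B_L$ are compact. Given neighbourhoods $U_i$ of them, there is $T>0$ such that*
$$e(x;0,(r+1)T)\le L\quad\Longrightarrow\quad\varphi_{iT}x\in U_i\ \text{ for some } i\in\{1,\dots,r\}.\tag{5-1}$$

*Proof.* Let $x_k\in R_i\cap B_L$ converge to $x$. Choose $t_k\to\infty$ so that, along a subsequence, $\varphi_{\pm t_k}x_k$ converge to points of $S_i$. Lemma 5.2 gives $i\le\alpha(x)\le\beta(x)\le i$. Hence $x\in R_i$.

Suppose that (5-1) fails for points $x_k$ and times $T_k\to\infty$. We may assume $\varphi_{iT_k}x_k\to y_i$ for $1\le i\le r$. Then $y_i\in B_L-R_i$, and $\beta(y_i)\le\alpha(y_{i+1})$ by Lemma 5.2.

If $\alpha(y_i)\ge i$, then $\beta(y_i)\ge i+1$, because $y_i\notin R_i$. Starting from $\alpha(y_1)\ge1$, induction gives $\beta(y_r)\ge r+1$, which is impossible. When $r=0$, the lemma follows from $\min\omega(V)>0$. ∎

**5.4. Sheaves of small vectors.** Let $E$ have slope $s$. On the fibre over the base point put
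$$|u|=\sup_g\ \exp(-s\langle\xi,g\rangle)\,\|\rho(g)u\|.$$
By (2-1), this is an ultrametric norm equivalent to $\|\cdot\|$. It satisfies $|\rho(g)u|=\exp(s\langle\xi,g\rangle)|u|$. It therefore extends to all fibres in such a way that
$$\text{transport along any path }\gamma\text{ multiplies norms by }\exp\Big(s\int_\gamma\omega\Big).\tag{5-2}$$
Using product bases in tensor products, we have $|u\otimes u'|\le|u||u'|$.

A *gauge* is a function $h:X\to[-\infty,\infty)$ which is finite and continuous on an open set and equals $-\infty$ elsewhere. It defines a subsheaf $E[h]\subset E$ with stalks
$$E[h]_x=\{0\}\cup\{u\in E_x:\ \log|u|<h(x)\}.$$
These stalks are additive groups *because the norm is ultrametric*.

For $v\in H^d(X;E)$, write $v\prec h$ if $v$ comes from $H^d(X;E[h])$. This relation persists when $h$ is increased. For a constant $C$ and a closed set $U$, let $C_U$ be the gauge equal to $-\infty$ on $U$ and to $C$ elsewhere.

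**5.5. Lemma.** *Let $v\in H^d(X;E)$, where $E$ has slope $s$.*

*(a) If $v\prec h$ and $v'\prec h'$, then $v\cup v'\prec h+h'$.*

*(b) If $v\prec h$ and $t\ge0$, then $v\prec h\circ\varphi_t-s\,e(\,\cdot\,;0,t)$.*

*(c) One has $v\prec C$ for some constant $C$. If $v\prec C$ for every $C\in\mathbf R$, then $v=0$.*

*(d) If $v\prec C$ and $A$ is compact with $\dim A<d$, then $v\prec C_U$, with the same $C$, for some closed neighbourhood $U$ of $A$.*

*(e) If $A$ is compact and $v|_A=0$, then $v\prec C_U$ for some $C$ and some closed neighbourhood $U$ of $A$.*

*Proof.* (a) The pairing of $E$ with $E'$ sends $E[h]\otimes E'[h']$ into $(E\otimes E')[h+h']$.

(b) Transport along orbits identifies $\varphi_t^{-1}E$ with $E$. Under this identification $\varphi_t^*$ is the identity of $H^*(X;E)$, by homotopy invariance. By (5-2), the subsheaf $\varphi_t^{-1}(E[h])$ becomes $E[h\circ\varphi_t-s\,e(\,\cdot\,;0,t)]$.

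(c) Cohomology of a compact space commutes with direct limits of sheaves [G], and $E=\bigcup_CE[C]$. This proves the first claim.

For the second, triangulate $X$. Define a subsheaf $\mathcal G\subset E$ as follows. Its stalk at a point of an open simplex $\sigma$ consists of the vectors whose flat extension over $\bar\sigma$ has norm less than $\exp C$ somewhere. By (5-2), the norms of all flat sections over $\bar\sigma$ attain their minima at a common point, so this stalk is a group.

The sheaf $\mathcal G$ contains $E[C]$ and is constant on open simplices. Such a sheaf has no higher cohomology on open stars [KS, 8.1.4]. Its cohomology is therefore computed by the simplicial cochains with values in its stalks.

So if $v\prec C$, then $v$ is represented by a simplicial cocycle whose coordinates have absolute value at most $C'\exp C$, where $C'$ does not depend on $C$. If $v\neq0$, choose a $K$-linear functional on the finite-dimensional cochain space which kills coboundaries and equals 1 on the representatives of $v$. Letting $C\to-\infty$ gives a contradiction.

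(d) Lift $v$ to $\tilde v\in H^d(X;E[C])$. The cohomology of $A$ with coefficients in any sheaf vanishes above $\dim A$, so $\tilde v|_A=0$. By continuity of sheaf cohomology, $\tilde v|_U=0$ for a closed neighbourhood $U$ of $A$ (see [G] for both facts). Now use the exact sequence
$$0\to E[C_U]\to E[C]\to E[C]|_U\to0 .$$

(e) Lift $v$ as before. Since $H^d(A;E)=\varinjlim H^d(A;E[C])$, we obtain $\tilde v|_A=0$ after increasing $C$. Conclude as in (d). ∎

**5.6. The bound by $\ell(\xi)$.** Write $c_i=c(R_i)$. Suppose that there is a product (2-2) with $m>\sum c_i$. We may assume that its total slope is positive. Otherwise replace $(\omega,V)$ by $(-\omega,-V)$ and reverse the partition.

Order the factors so that $s_1\le\dots\le s_m$. Then every tail sum $s_j+\dots+s_m$ is positive. Group consecutive factors into classes $w_1,\dots,w_{r+1}$, where $w_i$ has $c_i$ factors for $i\le r$, and $w_{r+1}$ contains the rest. If $b_i$ is the slope of the coefficient bundle of $w_i$, then
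$$\sigma_j=b_j+\dots+b_{r+1}>0\qquad(1\le j\le r+1).$$
Let $\sigma=\min\sigma_j$.

There is a constant $C$, *independent of $L$*, such that $w_{r+1}\prec C$ and, for every $L$ and $i\le r$,
$$w_i\prec C_{U_i}\quad\text{for some closed neighbourhood } U_i\text{ of }R_i\cap B_L.$$
Indeed, if $c_i=1+\dim R_i$, then $\deg w_i>\dim(R_i\cap B_L)$ and 5.5(d) applies. If $c_i=\operatorname{cat}_X(\overline{R_i})$, then any product of $c_i$ classes of positive degree vanishes on $\overline{R_i}$, and 5.5(e) applies.

Fix $L$, choose these $U_i$, and take $T$ from Lemma 5.3. Put $h_i=C_{U_i}$ for $i\le r$, and $h_{r+1}=C$. Apply 5.5(b) to $w_i$ with $t=iT$, and multiply. We find that $w=w_1\cup\dots\cup w_{r+1}$ satisfies $w\prec h$, where
$$\begin{aligned}h(x)&=\sum_{i=1}^{r+1}\big[h_i(\varphi_{iT}x)-b_i\,e(x;0,iT)\big]\\&=\sum_{i=1}^{r+1}h_i(\varphi_{iT}x)-\sum_{j=1}^{r+1}\sigma_j\,e(x;(j-1)T,jT).\end{aligned}\tag{5-3}$$

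If $e(x;0,(r+1)T)\le L$, then $h(x)=-\infty$ by (5-1). Otherwise $h(x)\le(r+1)C-\sigma L$. Hence $w\prec(r+1)C-\sigma L$ for every $L$, and $w=0$ by 5.5(c). This contradiction proves $\sum c_i\ge\ell(\xi)$.

**5.7. The bound by the category.** Put $k=\sum c_i$. Fix $N>0$ and let $L=2N$.

Every compact $A\subset X$ satisfies $\operatorname{cat}_X(A)\le1+\dim A$. This is because $A$ has arbitrarily fine open covers consisting of $1+\dim A$ families of disjoint sets. So $R_i\cap B_L$ has a neighbourhood $U_i$ which is a union of $c_i$ null-homotopic open sets. By Lemma 5.3, $B_L$ is contained in $U=\bigcup\varphi_{iT}^{-1}(U_i)$, a union of $k$ such sets.

Consider the compact sets
$$A_+=\{x:\ e(x;0,\infty)\le N\},\qquad A_-=\{x:\ e(x;-\infty,0)\le N\}.$$
Any limit of points $\varphi_{\pm t_j}x_j$, with $x_j\in A_\pm$ and $t_j\to\infty$, lies in $B_N$. Hence $\varphi_{\pm t_0}(A_\pm)\subset U$ for some $t_0>0$.

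The open set $U'=\bigcap_{|t|\le t_0}\varphi_t(U)$ contains $B_L$, and so contains $A_+\cap A_-$. Choose a continuous function $\theta:X\to[-t_0,t_0]$ equal to $\pm t_0$ on $A_\pm-U'$. The map $x\mapsto\varphi_{\theta(x)}x$ is homotopic to the identity and sends $A_+\cup A_-$ into $U$. Thus $A_+\cup A_-$ is covered by $k$ null-homotopic open sets.

On the complement $G_0$ of $A_+\cup A_-$, the times at which the forward and backward energies reach $N$ are continuous functions. The flow therefore makes $G_0$ $(N,0)$-movable for both $\omega$ and $-\omega$. Hence $\operatorname{cat}_s(X,\xi)\le k$. Together with 5.6 and 2.4(a), this proves Theorem 3.2. ∎

## §6. Proof of Theorem 3.4

We need to collide zeros, as in [T] and [F3, §2], without creating new connecting orbits.

**6.1. Lemma.** *Let $n=\dim X\ge4$. Let $f:X\to\mathbf R/\mathbf Z$ be a Morse map in an indivisible class $\xi$, with all indices in $[2,n-2]$. Let $V$ be a gradient-like field for $df$ with hyperbolic zeros and at most countably many closed orbits. Then there exist a closed 1-form $\omega'$ in the class $\xi$, a gradient-like field $V'$ for it, and a map $\Psi:X\to X$ with the following properties.*

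*(i) The form $\omega'$ has exactly one zero for each critical value of $f$, and $\Psi$ sends the critical points with that value to that zero.*

*(ii) The map $\Psi$ takes the union of the connecting orbits of $V$ homeomorphically onto that of $V'$, preserving orbits and their directions.*

*Proof.* The infinite cyclic cover is connected, and critical points of these indices do not change the set of components of a fibre. So all fibres are connected. The link of a critical point in its fibre is a product of two spheres of positive dimension. Hence the regular part of each critical fibre is also connected.

In each critical fibre choose an arc, smoothly embedded in $X$, through all its critical points. Near these points let it be a straight line in a Morse chart. Let $\Gamma$ be the union of the arcs, $S$ the critical set, and $\Sigma$ the regular part of the union of the critical fibres.

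The stable and unstable manifolds of the zeros meet $\Sigma$ in countably many submanifolds of codimension at least 2. The closed orbits meet it in a countable set. The pairs $(x,\varphi_tx)\in\Sigma\times\Sigma$ with $t\neq0$ lie on countably many graphs of local diffeomorphisms, which have codimension $n-1\ge3$. By multijet transversality, a perturbation of $\Gamma-S$ in $\Sigma$, small in the strong $C^\infty$ topology, achieves the following:

$(*)$ An orbit which meets $\Gamma-S$ does so at exactly one time, and converges to a zero in neither direction.

Each arc is a straight segment in a suitable chart. So there is a map $\Psi\simeq\mathrm{id}$ which collapses each arc to a point and maps $X-\Gamma$ diffeomorphically onto $X-S'$, where $S'=\Psi(\Gamma)$ (cf. [T]). Multiply $\Psi_*V$ by a positive function on $X-S'$ which decays fast enough near $S'$. This gives a smooth field $V'$ on $X$ vanishing exactly on $S'$.

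The nonconstant orbits of $V'$ are the images of the components of $\gamma-\Gamma$, where $\gamma$ is an orbit of $V$. If a limit set of $\gamma$ lies in $\Gamma$, it is a single zero, because $V$ is transverse to $\Sigma$. By $(*)$, the orbits of $V'$ which converge in both directions are therefore exactly the images of the connecting orbits of $V$.

It remains to construct $\omega'$. The map $f'=f\circ\Psi^{-1}$ is well defined and continuous, and it represents $\xi$. Off $S'$ it is smooth and satisfies $df'(V')>0$. We claim that for each $x\notin S'$ there is a smooth closed form $\eta_x$ such that:

- $\eta_x$ vanishes near $S'$, and its class is a positive multiple of $\xi$;
- $\eta_x(V')\ge0$ everywhere, with strict inequality at $x$.

If $f'(x)$ is not a critical value, take $\eta_x=f'^*\nu$. Here $\nu$ is a nonnegative form on the circle which vanishes near the critical values and is positive at $f'(x)$.

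Otherwise take a small flow box around $x$ with coordinates $(t,y)$, where $t=f'-f'(x)$ and $y$ is constant along orbits. Let $u=a(t)b(y)$ be supported in the box, with $a(t)=t$ near $0$, $b\ge0$, and $b>0$ at $x$. Then $du(V')$ is positive at $x$ and nonnegative near all critical fibres. So $\eta_x=du+f'^*\nu$ works for a sufficiently large $\nu\ge0$ vanishing near the critical values. This proves the claim.

Countably many of the open sets $\{\eta_{x_j}(V')>0\}$ cover $X-S'$. For rapidly decreasing $\varepsilon_j>0$, the series $\sum\varepsilon_j\eta_{x_j}$ converges in $C^\infty$. A positive multiple of its sum is the required form $\omega'$. ∎

**6.2. End of the proof.** Removing two balls from $\mathbf{CP}^2$ leaves a cobordism from $S^3$ to $S^3$ with a single handle, of index 2. Hence $Z=\mathbf{CP}^2\#(S^1\times S^3)$ has a Morse map $f_Z:Z\to\mathbf R/\mathbf Z$ with one critical point $p$, of index 2. By the Kupka–Smale theorem, it has a gradient-like field $V_Z$ with a hyperbolic zero, no connecting orbits, and at most countably many closed orbits.

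Take $K=\mathbf F_2(t)$ with the $t$-adic absolute value. The groups $H^0(Z;t^\xi)$ and $H^4(Z;t^\xi)$ vanish, and $\chi(Z)=1$. So there is a nonzero class $v\in H^2(Z;t^\xi)$. Multiplying it by the $(m-1)$-st power of the generator of $H^1(\mathbf{RP}^{m-1};K)$ shows that $\ell(\xi)\ge m$.

Divide $\{1,\dots,m\}$ into consecutive blocks of lengths $c_1,\dots,c_r$. Choose numbers $\lambda_1<\dots<\lambda_m$ which are congruent modulo 1 exactly when their indices lie in the same block. On $\mathbf{RP}^{m-1}$ put $h=\sum\lambda_jx_j^2/\sum x_j^2$. Its gradient flow is $[x_j]\mapsto[e^{2\lambda_jt}x_j]$. Each orbit runs from the coordinate point of its first nonzero coordinate to that of its last.

Apply Lemma 6.1 to $f_Z+h$ and the field $(V_Z,\operatorname{grad}h)$. The indices are $2,\dots,m+1$, and the dimension is $m+3$. All connecting orbits lie in $\{p\}\times\mathbf{RP}^{m-1}$.

We obtain $r$ zeros forming an ordered partition. The set $R_i$ is $\mathbf{RP}^{c_i-1}$ with its coordinate points identified, so it has dimension $c_i-1$. Finally, Theorem 3.2 gives $\mu(\xi)\le\sum c_i=m$. ∎

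## §7. Proof of Theorem 3.5

We construct a manifold which looks like a fibration over the circle after inverting 2, and like $S^1\times S^{n-1}$ modulo 2. These two properties will force its category to be small, while the 2-adic absolute value detects a long cup-product.

**7.1. A cobordism.** Let $Y=(S^3)^m$, and let $\psi:Y\to Y$ be the product of $m$ smooth maps of degree 2. Put
$$q=4m,\qquad n=7m+1,\qquad T=Y\times D^{q+1}.$$
Choose an embedding $\iota:Y\to S^q$. The embedding $(\psi,\iota):Y\to\partial T$ has a stably trivial normal bundle of rank $q>\dim Y$. This bundle is therefore trivial.

Take two copies $T_0$ and $T'$ of $T$, and join them by $\Theta=Y\times[0,1]\times D^q$. Attach one end of $\Theta$ to the product of $Y$ with a disc in $\partial T_0=Y\times S^q$. Attach the other end to a tubular neighbourhood of $(\psi,\iota)(Y)\subset\partial T'$. Smooth the corners, add an outer collar, and call the result $T_1$.

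The part $T_0\cup\Theta$ is a product of the attaching region in $\partial T'$ with an interval, so it can be absorbed into a collar of $T'$. Hence there is a diffeomorphism $j:T_1\to T_0$. Under the equivalence $T_0\simeq Y$, its restriction to $T_0$ is homotopic to $\psi$.

Let $W=T_1-\operatorname{int}T_0$. The manifold $Y$ has a handle decomposition with indices $3l$ and a single 0-handle. This decomposes $T'$ into handles of indices $3l$, and $\Theta$ into handles of indices $3l+1$. Cancel the 0-handle against the 1-handle. Then $W=W'\cup W''$, where:

- $W'$ is the boundary connected sum of $\partial T_0\times[0,1]$ with $T'$. Its handles have indices $3l$, $1\le l\le m$, and are all attached over the interior of a disc $D\subset\partial T_0$.
- $W''$ lies above $W'$ and has handles of indices $3l+1$, $1\le l\le m$.

Choose a corresponding Morse function $W\to[0,1]$ and a gradient-like field $V$, standard near the critical points. We may assume that every orbit starting in $\partial T_0-\operatorname{int}D$ crosses $W'$.

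A generic orbit starting in $\operatorname{int}D$ reaches $\partial T_1$. So there is a disc $D'\subset\partial T_1$ all of whose backward orbits reach $\operatorname{int}D$. Change $j$ by an isotopy so that $D\subset j(\operatorname{int}D')$.

Define $M$ by gluing $\partial T_1$ to $\partial T_0$ by means of $j$. It carries a Morse map $f:M\to\mathbf R/\mathbf Z$ with gradient-like field $V$. Let $\xi=[df]$.

**7.2. A form with $m+1$ zeros.** A backward orbit through $D$ returns to $D$ indefinitely. Hence a connecting orbit which ends at a critical point of $W'$ must also begin at a critical point of $W'$.

The conditions imposed on $D$ and $D'$ are open. So this remains true after a small perturbation of $V$, away from its zeros, to a Kupka–Smale field. The index then increases strictly along connecting orbits, and none of them runs from index $3l+1$ to index $3l+3$. It follows that
$$\kappa(p)=\lceil\operatorname{ind}(p)/3\rceil\in\{1,\dots,m+1\}$$
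increases strictly along connecting orbits.

By the rearrangement theorem [M, Theorem 4.1], adjacent critical levels which are not joined by an orbit can be interchanged or merged without changing $V$. Applying it repeatedly in $W$, we make the critical value of $p$ a strictly increasing function of $\kappa(p)$. Lemma 6.1 now gives
$$F(M,\xi)\le m+1.\tag{7-1}$$

**7.3. The infinite cyclic cover.** Iterating $j$ gives copies $\dots\subset T_k\subset T_{k+1}\subset\dots$ of $T$, with every inclusion homotopic to $\psi$. Let $\tilde M$ be the infinite cyclic cover, and let $\tilde M_I$ be the preimage of an interval $I$ under the lift of $f$. All finite endpoints of intervals below are integers. We have
$$\tilde M_{[a,b]}=T_b-\operatorname{int}T_a,$$
and $j$ generates the covering translations.

This space is homotopy equivalent to the complement in $T_b$ of the core of $T_a$, which has codimension $q+1\ge5$. So every $\tilde M_I$ is 2-connected. In particular, $\pi_1(M)=\mathbf Z$.

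Excision and duality give $H_{i+1}(T_b,\tilde M_{[a,b]})\cong H^{n-1-i}(T_a)$. Since $\dim Y<q$, the exact sequence of the pair yields
$$H_i(\tilde M_{[a,b]})\cong\begin{cases}H_i(T_b),&i<q,\\ H^{n-1-i}(T_a),&i\ge q.\end{cases}\tag{7-2}$$
These isomorphisms are natural under enlargement of $[a,b]$. The map $\psi$ acts on $H_{3l}(Y)$ and $H^{3l}(Y)$ as multiplication by $2^l$. Passing to direct limits, we obtain:

(A) Every inclusion $\tilde M_I\subset\tilde M_J$ is an isomorphism on homology with coefficients in $\mathbf Z[1/2]$.

(B) $\tilde H_i(\tilde M;\mathbf F_2)=0$ for $i<n-1$.

Also, $H^*(\tilde M;\mathbf k)$ is finite-dimensional for every field $\mathbf k$. For any flat bundle $E$, the Wang sequence then shows that $E\otimes a^\xi$ is acyclic for all but finitely many $a$. Hence all $\xi$-generic bundles are acyclic.

**7.4. The cup-product.** Let $K=\mathbf Q$ with the 2-adic absolute value. In degrees below $q$, the ring $H^*(\tilde M;\mathbf Q)$ agrees with $H^*(Y;\mathbf Q)$, and $j^*$ acts as $\psi^*$. Let $x_1,\dots,x_m$ be the generators in degree 3.

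For $a\in\mathbf Q^*$ there is the Wang sequence
$$H^i(M;L_a)\xrightarrow{\ \pi^*\ }H^i(\tilde M;\mathbf Q)\xrightarrow{\ j^*-a\ }H^i(\tilde M;\mathbf Q)\xrightarrow{\ \delta\ }H^{i+1}(M;L_a).$$
Here $\pi$ is the covering map and $L_a=a^{\pm\xi}$, with a sign independent of $a$. The composite $\delta\pi^*$ is a nonzero scalar multiple of the cup-product with $\xi$.

Since $j^*x_i=2x_i$, there are classes $v_i\in H^3(M;L_2)$ with $\pi^*v_i=x_i$. Their product pulls back to $x_1\cdots x_m\ne0$. In degree $3m$ the map $j^*-2^m$ is zero, so $\delta$ is injective there. Therefore
$$\xi\cup v_1\cup\dots\cup v_m\ne0\quad\text{in }H^{3m+1}(M;L_{2^m}).$$
The total slope is $\pm m\log2\neq0$, so $\ell(\xi)\ge m+1$. With (7-1) and 3.3(a), this proves $F(M,\xi)=\ell(\xi)=m+1$.

**7.5. Two fibrations.** Let $A\subset M$ be an embedded circle generating $\pi_1(M)$. Let $Q\to M$ be the space of paths ending in $A$, projected to the initial point. Its fibre is homotopy equivalent to the loop space $\Omega\tilde M$.

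Fix an integer $N>0$. Let $I=[a,b]$ be one of $\{0\}$, $\{1\}$, $[0,1]$. Let $P_I\to\tilde M_I$ be the fibration whose fibre over $x$ consists of the pairs $(\gamma_-,\gamma_+)$ of paths starting at $x$ such that:

- $\gamma_-$ stays in $\tilde M_{(-\infty,b]}$ and ends in $\tilde M_{(-\infty,\,b-N-1]}$;
- $\gamma_+$ stays in $\tilde M_{[a,\infty)}$ and ends in $\tilde M_{[a+N+1,\,\infty)}$.

Denote its fibre by $\Phi$.

Let $J_I\to\tilde M_I$ be the fibrewise join of $P_I$ with the pullback of $Q$. By [Sv], it is a fibration with fibre $\Phi*\Omega\tilde M$, up to homotopy. A section of it consists of a continuous function $\lambda$ with values in $[0,1]$, a section of $P_I$ over $\{\lambda>0\}$, and a section of $Q$ over $\{\lambda<1\}$.

**7.6. Lemma.** *The join $\Phi*\Omega\tilde M$ is $(n-1)$-connected.*

*Proof.* The space $\Phi$ is the product of the homotopy fibres of two inclusions between 2-connected spaces. So it is simply connected. By (A) and Serre's Whitehead and Hurewicz theorems modulo the class of 2-primary torsion groups, its homotopy groups and its reduced homology groups are 2-primary torsion. By the Künneth formula, so is the reduced homology of the join.

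By (B) and the spectral sequence of the path fibration, $\tilde H_i(\Omega\tilde M;\mathbf F_2)=0$ for $i<n-2$. Hence
$$\tilde H_k(\Phi*\Omega\tilde M;\mathbf F_2)=\bigoplus_{i+i'=k-1}\tilde H_i(\Phi;\mathbf F_2)\otimes\tilde H_{i'}(\Omega\tilde M;\mathbf F_2)=0\qquad(k\le n).$$
By universal coefficients, the reduced integral homology of the join has no 2-torsion in degrees at most $n-1$. It therefore vanishes in those degrees. A join of path-connected spaces is simply connected, so the Hurewicz theorem finishes the proof. ∎

**7.7. End of the proof.** By Lemma 7.6, the fibration $J_{\{0\}}$ has a section. The covering translation carries it to a section of $J_{\{1\}}$. Both $J_{\{0\}}$ and $J_{\{1\}}$ are contained in $J_{[0,1]}$, so we have a section of $J_{[0,1]}$ over $\partial W$. Since $\dim W=n$, Lemma 7.6 extends it over $W$.

The boundary values match under the gluing. Hence the function $\lambda$, and the projections to $M$ of all the paths, are defined continuously on the corresponding subsets of $M$.

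Put $G_0=\{\lambda>0\}$. The paths $\gamma_-$ and $\gamma_+$ show that $G_0$ is $(N,1)$-movable for $df$ and for $-df$.

The section of $Q$ deforms the inclusion of $\{\lambda<1\}$ to a map into the circle $A$. Cover $A$ by two open arcs, and let $G_1$ and $G_2$ be their preimages under this map. They are open and null-homotopic in $M$, and $M=G_0\cup G_1\cup G_2$. Since $N$ was arbitrary, $\operatorname{cat}_s(M,\xi)\le2$. ∎

## References

[F1] M. Farber, *Topology of closed 1-forms and their critical points*, Topology 40 (2001), 235–258; arXiv:math/9811173.

[F2] M. Farber, *Lusternik–Schnirelman theory for closed 1-forms*, Comment. Math. Helv. 75 (2000), 156–170.

[F3] M. Farber, *Zeros of closed 1-forms, homoclinic orbits and Lusternik–Schnirelman theory*, Topol. Methods Nonlinear Anal. 19 (2002), 123–152.

[F4] M. Farber, *Lusternik–Schnirelman theory and dynamics*, Contemp. Math. 316 (2002); arXiv:math/0204149.

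[FS1] M. Farber, D. Schütz, *Closed 1-forms with at most one zero*, Topology 45 (2006), 465–473.

[FS2] M. Farber, D. Schütz, *Cohomological estimates for* $\operatorname{cat}(X,\xi)$, Geom. Topol. 11 (2007), 1255–1288.

[FS3] M. Farber, D. Schütz, *Homological category weights and estimates for* $\operatorname{cat}^1(X,\xi)$, J. Eur. Math. Soc. 10 (2008); arXiv:math/0609141.

[FS4] M. Farber, D. Schütz, *Closed 1-forms in topology and dynamics*, Russian Math. Surveys 63 (2008); arXiv:0807.3240.

[Fl] A. Floer, *Cuplength estimates on Lagrangian intersections*, Comm. Pure Appl. Math. 42 (1989), 335–356.

[G] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.

[H] H. Hofer, *Lusternik–Schnirelman-theory for Lagrangian intersections*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988), 465–499.

[KS] M. Kashiwara, P. Schapira, *Sheaves on manifolds*, Springer, 1990.

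[L] J. Latschev, *Flows with Lyapunov one-forms and a generalization of Farber's theorem on homoclinic cycles*, Int. Math. Res. Not. (2004).

[M] J. Milnor, *Lectures on the h-cobordism theorem*, Princeton University Press, 1965.

[Sc] D. Schütz, *On the Lusternik–Schnirelman theory of a real cohomology class*, Manuscripta Math. 113 (2004), 85–106.

[Sv] A. S. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) 55 (1966), 49–140.

[T] F. Takens, *The minimal number of critical points of a function on a compact manifold and the Lusternik–Schnirelman category*, Invent. Math. 6 (1968), 197–244.
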